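\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MK}{\overline{M}^K}
\newcommand{\Hodge}{\lambda_{\mathrm{Hodge}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
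\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\title{K-moduli of Genus Six Curves via Newton Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short determination of the wall crossings for the K-moduli spaces of quintic del Pezzo pairs, which were first studied by J.~Zhao. One formula for the $\beta$-invariant reduces the problem to listing lattice segments in five polygons. The argument also corrects the answer. There are $28$ walls rather than $24$, and the chamber mapping to the Baily--Borel compactification begins at $19/44$ rather than $11/28$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the general curve of a given genus lies on a del Pezzo surface, K-stability of the resulting pairs produces birational models of the moduli space of curves. In genus six the surface is the smooth quintic del Pezzo surface $\Sigma$, and the curve belongs to $|-2K_\Sigma|$. For a rational number $0<c<\frac12$, let $\cM^K(c)$ be the stack of K-semistable pairs $(X,cD)$ that are $\QQ$-Gorenstein smoothable to such a pair, and let $\MK(c)$ be its good moduli space.

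Two other models are the coarse space of $\cM^{\mathrm{GIT}}=[\,|-2K_\Sigma|/\mathfrak S_5]$ and the Baily--Borel compactification $\cF^*$ of the period space of Artebani and Kond\=o \cite{AK11}. The K-moduli spaces connect them.

\begin{theorem}\label{A} \textup{(cf. Corollary \ref{git}, Section \ref{sec:k3})}
\begin{enumerate}
\item If $0<c<\frac1{17}$, then $\cM^K(c)\simeq\cM^{\mathrm{GIT}}$, and so their good moduli spaces are isomorphic.
\item If $\frac{19}{44}<c<\frac12$, then the period map is a birational morphism $\MK(c)\to\cF^*$. It is an isomorphism in codimension one and is the ample model of the Hodge line bundle. If $\frac14<c\le\frac{19}{44}$, the period map is not a morphism.
\end{enumerate}
\end{theorem}

The walls become integers in the coordinate
\[
n=\frac{15}{1-2c},\qquad c=\frac{n-15}{2n},
\]
which we use throughout.

\begin{theorem}\label{B} \textup{(Wall crossings)}
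For all $c$, the stack $\cM^K(c)$ is smooth, and $\MK(c)$ is normal and irreducible. The walls are given by
\begin{align*}
n\in\{&17,19,21,23,25,26,27,29,30,31,32,34,35,38,\\
&39,41,42,46,47,50,53,54,55,\mathbf{56},\mathbf{65},70,\mathbf{83},\mathbf{110}\}.
\end{align*}
\begin{enumerate}
\item At $c=\frac1{17},\frac{11}{52},\frac14$, that is $n=17,26,30$, there are divisorial contractions $\MK(c+\varepsilon)\to\MK(c-\varepsilon)$, with exceptional divisors $E_1,E_2,E_3$. The other $25$ walls are flips. The Picard number of $\MK(\frac12-\varepsilon)$ is $4$.
\item $E_1$ is birational to the locus of curves with fewer than five $g^2_6$.
\item $E_2$ is generically a $\PP^1$-fibration over the trigonal locus.
\item $E_3$ is generically a $\PP^2$-fibration over the locus of plane quintics. For $\frac14<c<\frac12$, its transform $E_3(c)\subset\MK(c)$ is isomorphic to Laza's quotient \cite{Laz09}
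\[
\big(|\mathcal O_{\PP^2}(5)|\times|\mathcal O_{\PP^2}(1)|\big)/\!\!/_{\mathcal O(1,t)}\,\mathrm{SL}_3,\qquad t=\frac{25-20c}{1+28c}.
\]
\end{enumerate}
\end{theorem}

These are Theorems 1.1 and 1.4 of Zhao \cite{Zha22}, with one correction. (References are to the arXiv version.) The four walls in boldface, $c=\frac{41}{112},\frac5{13},\frac{34}{83},\frac{19}{44}$, are absent there, and the morphism to $\cF^*$ is asserted for all $c>\frac{11}{28}$. \emph{In that form the two theorems are false.} Example \ref{ex} exhibits a wall beyond $\frac{11}{28}$ in a few lines, independently of our classification. Every other assertion of the two theorems is proved here as stated there.

The method of \cite{Zha22} is to bound the Gorenstein index by three, go through the classified surfaces, and stratify $|-2K_X|$ on each. Walls are then found by separate Zariski decompositions and degenerations. The related problems in \cite{PSW23,ADLLZ26} are also treated surface by surface. We replace this with three steps.
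\begin{itemize}
\item One valuation shows that the index is at most two and that $D$ avoids the non-Gorenstein points. Surfaces of index three never enter.
\item Every remaining singular surface comes from one of five toric pairs. One lattice point count gives a formula for $\beta$ on all of them, and the walls are read off from $2\times2$ determinants.
\item The type of each wall crossing follows from deformation theory and descent of line bundles, without identifying the pairs that become unstable.
\end{itemize}

We keep the framework of \cite{ADL24,Zha22}, including the use of pairs with a $\Gm$-action, and like \cite{Zha22} we quote the classification in index at most two and the results of \cite{AK11}. Our models in index two are Nakayama's \cite{Nak07}; Goluboff \cite{Gol18} used them to construct stable pairs in genus six. The formula for $\beta$ extends the familiar toric barycenter formula (see \cite{BJ20}). For $c$ sufficiently close to $\frac12$, ample models of the Hodge line bundle are also constructed by Blum and Liu \cite{BL24}, whose results we do not use.

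\medskip
\noindent\textbf{The organization of the paper.}
Section \ref{sec:pre} states the results we quote and describes the five models. Section \ref{sec:beta} proves the index bound, the formula for $\beta$, and Theorem \ref{A}(1). The walls are found in Section \ref{sec:walls} and described in Section \ref{sec:div}, which completes Theorem \ref{B}. Section \ref{sec:k3} proves Theorem \ref{A}(2).

\section{Preliminaries}\label{sec:pre}

\begin{convention}
The ground field is $\CC$. A \emph{pair} $(X,D)$ consists of a klt del Pezzo surface with $K_X^2=5$ and an effective Weil divisor $D\sim-2K_X$. Valuations are rational multiples of divisorial valuations. An open subset is \emph{big} if its complement has codimension at least two.
\end{convention}

Points of $\cM^K(c)$ are pairs in this sense. Indeed, in a smoothing the class $2K+D$ is trivial on the generic fibre, and the special fibre is integral.

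\subsection{K-stability of log Fano pairs}

For a valuation $v$, let $A_X(v)$ be its log discrepancy, and put $S_X(v)=\frac15\int_0^\infty\vol(-K_X-tv)\,dt$. Set
\begin{equation}\label{affine}
\beta_c(v)=A_X(v)-c\,v(D)-(1-2c)S_X(v)=(1-2c)\beta_0(v)+2c\,\beta_{1/2}(v).
\end{equation}
Then $(X,cD)$ is K-semistable (resp.\ K-stable) if and only if $\beta_c(v)\ge0$ (resp.\ $>0$) for all $v$ \cite{Fuj19,Li17,BX19}. Note that $\beta_{1/2}$ is the log discrepancy of $(X,\frac12D)$. So if $(X,cD)$ is K-semistable and $(X,\frac12D)$ is klt, then $(X,c'D)$ is K-stable for $c<c'<\frac12$. We call this \emph{interpolation}. The surface $\Sigma$ is uniformly K-stable \cite{PW18}, and $\Aut\Sigma=\mathfrak S_5$.

Let $\sigma$ be an effective $\Gm$-action on $(X,D)$. Write $\CC(X)=\CC(z)(s)$, with $z$ invariant and $s$ of weight one, and let $v_\sigma$ be the $s$-adic valuation. An invariant valuation is determined by its restriction to $\CC(z)$ and its value on $s$. Hence the invariant valuations form half-planes, one for each point of $\PP^1_z$, glued along the line spanned by $v_\sigma$. The next lemma is a form of the criterion of Ilten and S\"u\ss\ \cite{IS17}.

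\begin{lemma}\label{cone}
The pair $(X,cD)$ is K-semistable if and only if $\beta_c(v_\sigma)=0$ and each open half-plane contains a valuation with $\beta_c\ge0$.
\end{lemma}

\begin{proof}
Twisting an invariant valuation by $\sigma$ changes $\beta_c$ by the Futaki invariant $\beta_c(v_\sigma)$ \cite[\S3]{XZ20}. So $\beta_c$ is linear on each half-plane; this holds for small $c$, and hence for all $c$ by \eqref{affine}. The stated condition therefore says that $\beta_c\ge0$ on all invariant valuations. This forces $(X,cD)$ to be klt, as one sees on an equivariant log resolution. It is then equivalent to K-semistability by \cite{Zhu21}.
\end{proof}

We also need a convexity estimate of a standard kind (compare \cite{AZ23}).

\begin{lemma}\label{degree}
If $F\subset X$ is an irreducible curve and $\delta=-K_X\cdot F$, then $S_X(F)\le\frac5{3\delta}$.
\end{lemma}

\begin{proof}
The function $h(t)=-\frac12\frac{d}{dt}\vol(-K_X-tF)$ is the length of a slice of an Okounkov body \cite{LM09}, so it is concave on its support. We have $h(0)=\delta$, $\int h=\frac52$ and $S_X(F)=\frac25\int th$. The function $h_0=\max\{0,\delta(1-\delta t/5)\}$ has the same value at $0$ and the same integral. By concavity, $h-h_0$ is first nonnegative and then nonpositive. Hence $S_X(F)\le\frac25\int th_0=\frac5{3\delta}$.
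\end{proof}

\subsection{K-moduli of log Fano pairs}

We use the following general results.

\begin{theorem}\label{general} \textup{(cf. \cite{ADL24,Xu25}, and \cite{LX14,LWX21} for (2))}
\begin{enumerate}
\item K-semistability is open in families. The space $\MK(c)$ is projective, and the CM $\QQ$-line bundle $\lambda_c$ descends to an ample one on it. The weight of $\lambda_c$ at a $\Gm$-action is a nonzero multiple of the Futaki invariant.
\item A K-semistable pair has a special degeneration to the unique K-polystable pair over the same point of $\MK(c)$. If a test configuration of a K-semistable pair is anticanonically polarized, has normal central fibre, and has Futaki invariant zero, then its central fibre is K-semistable.
\item The stack $\cM^K(c)$ changes only at finitely many rational values of $c$, the walls. At a wall there are open immersions $\cM^K(c\pm\varepsilon)\subset\cM^K(c)$, which induce projective birational morphisms $\phi^\pm\colon\MK(c\pm\varepsilon)\to\MK(c)$.
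\end{enumerate}
\end{theorem}

For a family $\pi$ of pairs with relative canonical class $K$, one has $\pi^*\Hodge=K+\frac12D$ and $\lambda_c=\pi_*(K+cD)^3$. Expanding the cube gives
\begin{equation}\label{cm}
\lambda_c=(1-2c)^3\big(\lambda_0+(n-15)\Hodge\big).
\end{equation}

\begin{lemma}\label{wall}
A value $c$ is a wall if and only if some pair in $\cM^K(c)$ has a $\Gm$-action $\sigma$ with $\beta_{1/2}(v_\sigma)\ne0$.
\end{lemma}

\begin{proof}
For such a pair, the affine function $c'\mapsto\beta_{c'}(v_\sigma)$ vanishes only at $c$. So the pair is K-semistable only at $c$.

Conversely, suppose that $\cM^K(c')\ne\cM^K(c)$, where $c'=c\pm\varepsilon$. The complement is closed, so it contains a K-polystable pair $(X,cD)$. Since $\phi^\pm$ is surjective, $(X,D)$ is a special degeneration of a pair in $\cM^K(c')$. By Theorem \ref{general}(2), the induced action has nonzero Futaki invariant at $c'$. Its Futaki invariant at $c$ is zero, so $\beta_{1/2}(v_\sigma)\neq0$.
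\end{proof}

\subsection{Classification of quintic del Pezzo surfaces}\label{sec:models}

Table \ref{models} lists five toric surfaces $Z$, each with an integer $r$ and a splitting $\Gamma+H$ of its toric boundary. The divisor $H$ is ample with polygon $P$, and $H\cdot\Gamma=2$, $H^2=5-\frac2r$. The curve $\Gamma$ is smooth in models I, III and IV. In models II and V it is the union of a fibre and the negative section.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$r$&$Z$&rays of $\Gamma$&rays of $H$&vertices of $P$&$\rho$\\ \hline
I&1&$\FF_1$&$(1,0)$&$(0,1),(-1,0),(-1,-1)$&$(0,\pm1),(1,-1),(1,0)$&$(8,-4)$\\
II&1&$\FF_1$&$(1,0),(0,1)$&$(-1,1),(0,-1)$&$(0,0),(1,0),(2,1),(0,1)$&$(16,12)$\\
III&2&$\FF_0$&$(1,0)$&$(0,\pm1),(-1,0)$&$(0,\pm1),(1,\pm1)$&$(12,0)$\\
IV&2&$\PP^2$&$(1,0)$&$(0,1),(-1,-1)$&$(0,\pm1),(2,-1)$&$(16,-8)$\\
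V&2&$\FF_2$&$(1,0),(0,1)$&$(-1,2),(0,-1)$&$(0,0),(1,0),(3,1),(0,1)$&$(27,15)$\\ \hline
\end{tabular}
\medskip
\caption{The five models}\label{models}
\end{table}

For each ray $u_i$, let $\ell_i$ and $m_i$ be the lattice length and the midpoint of the corresponding edge of $P$. Let $a_i$ be the coefficient of the corresponding curve in $rH+\Gamma$. The last column of the table is
\[
\rho=(\rho_1,\rho_2)=\frac4r\sum_i a_i\ell_im_i .
\]

Choose $G\in|rH+\Gamma|$ containing no component of $\Gamma$, and let $Z'$ be the blow-up of $Z$ along the scheme $\Delta=G\cap\Gamma$. This scheme is curvilinear, since in models II and V the curve $G$ has degree one on the negative section. Subtracting the exceptional divisor from the pullbacks of $G$ and $\Gamma$ gives disjoint Cartier divisors $G'\simeq G$ and $\Gamma'\simeq\Gamma$, with
\[
-K_{Z'}\sim H+\Gamma',\qquad G'\sim rH+\Gamma'.
\]
Thus $|G'|$ is free, and its multiples define a morphism $Z'\to X$ contracting exactly $\Gamma'$. The divisor $-rK_X$ is ample and pulls back to $G'$. It follows that $K_X^2=5$, and that the components of $\Gamma$ have log discrepancy $\frac1r$.

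The surfaces $Z'$ and $X$ have the same minimal resolution. The image of $\Gamma'$ is a point of type $A_k$ if $r=1$, and of type $\frac1{4k}(1,2k-1)$ if $r=2$. Here $k=1$ if $\Gamma$ is smooth. Otherwise $k-2$ is the intersection multiplicity of $G$ with the fibre at the node of $\Gamma$. In addition, a smooth point of $\Gamma$ of multiplicity $m\geq2$ in $\Delta$ gives a point of type $A_{m-1}$.

\begin{theorem}\label{class}
Every singular klt del Pezzo surface with $K_X^2=5$ and $2K_X$ Cartier arises from this construction.
\end{theorem}

In the Gorenstein case there is exactly one surface of each of the types $A_1$, $2A_1$, $A_1+A_2$, $A_2$, $A_3$, $A_4$, and no other \cite[\S8.5]{Dol12}. Model I gives the first three and model II the last three. In index two, models III, IV and V are Nakayama's types $[0;1,0]_0$, $[1]_0$ and $[2;1,1]_+(a,b)$, which are all his types of degree five \cite[Table 6]{Nak07}.

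\section{The $\beta$-invariant and the GIT moduli space}\label{sec:beta}

\subsection{Index bound and smoothness}

\begin{prop}\label{index}
If $(X,D)\in\cM^K(c)$, then $2K_X$ is Cartier and $D$ avoids the non-Gorenstein points of $X$.
\end{prop}

\begin{proof}
A non-Gorenstein point $o\in X$ has type $\frac1{dk^2}(1,dka-1)$, with $k\ge2$ and $\gcd(a,k)=1$ \cite[Proposition 3.10]{KSB88}. Choose $0<b<k$ with $ab\equiv1\pmod k$. The weights $\frac1{dk^2}(b,dk-b)$ define a $\ZZ$-valued monomial valuation $v$ centered at $o$, with
\[
A_X(v)=\frac1k,\qquad\vol(v)=\frac{dk^2}{b(dk-b)}\le k^2 .
\]
Counting vanishing conditions at $o$, as in \cite{Fuj18,Liu18}, gives $\vol(-K_X-tv)\ge5-k^2t^2$. Hence $S_X(v)\ge\frac{2\sqrt5}{3k}>A_X(v)$, that is, $\beta_0(v)<0$. By \eqref{affine}, the number $2\beta_{1/2}(v)=\frac2k-v(D)$ is positive. It is an integer because $2K_X+D\sim0$. So $k=2$ and $v(D)=0$.
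\end{proof}

Let $\cM$ be the stack of all pairs satisfying the conclusion of Proposition \ref{index}. Their surface singularities have smooth $\QQ$-Gorenstein deformation spaces with smooth general fibre, and there are no local-to-global obstructions \cite[Proposition 3.1]{HP10}. So the surfaces form a smooth stack in which $\Sigma$ is dense. By Kawamata--Viehweg vanishing for $-2K_X$, the stack $\cM$ is open in a projective bundle over it. As $\cM^K(c)$ is open in $\cM$, we obtain:

\begin{corollary}\label{smooth}
The stack $\cM^K(c)$ is smooth and irreducible. Hence $\MK(c)$ is normal and irreducible.
\end{corollary}

\subsection{A formula for the $\beta$-invariant}

Let $(X,D)\in\cM$ with $X$ singular, and present $X$ as in Section \ref{sec:models}. Let $x,y$ be the coordinates on the torus of $Z$, and put $\chi^p=x^{p_1}y^{p_2}$ and $\theta=x\partial_x\wedge y\partial_y$. We identify a section $\varphi\theta^k$ of $-kK_X$ with the Laurent polynomial $\varphi$. Write $G=\operatorname{div}(g)+rH+\Gamma$. Then
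\[
H^0(X,-rK_X)=\CC g\oplus\bigoplus_{p\in rP\cap\ZZ^2}\CC\chi^p .
\]
Let $f\in H^0(X,-2K_X)$ define $D$. If $r=2$, then $D$ avoids the image of $\Gamma'$, so $g$ occurs in $f$ with nonzero coefficient, and \emph{we may take $g=f$}.

A vector $v\in\ZZ^2$ defines the monomial valuation $v(\varphi)=\min_{p\in\Newt(\varphi)}\ip pv$, where $\Newt$ denotes the Newton polygon. Let $\ini_v\varphi$ be the sum of the terms attaining the minimum.

\begin{prop}\label{formula}
For $0\neq v\in\ZZ^2$ we have $2\beta_{1/2}(v)=-v(f)$ and
\begin{equation}\label{main}
2n\,\beta_c(v)\le-\ip\rho v-\frac4{r^2}\,v(g)-(n-15)\,v(f).
\end{equation}
Equality holds if the member of $|rH+\Gamma|$ defined by $\ini_vg$ contains no component of $\Gamma$.
\end{prop}

\begin{proof}
The form $\theta^{-1}$ has a simple pole along every toric divisor. So the section $\varphi\theta^k$ vanishes to order $v(\varphi)+kA_X(v)$ along $v$. This gives the first claim. By \cite{BJ20}, it also shows that $-\beta_0(v)=S_X(v)-A_X(v)$ is the limit, as $m\to\infty$, of the largest average of $v(\varphi)/rm$ over a basis of $H^0(-rmK_X)$. A basis attains the largest average if its initial forms are linearly independent.

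Let $e$ be a vertex of $\Newt(g)$ with $\ip ev=v(g)$. Let $B_j$ be the set of lattice points of $rjP$ not lying in $e+P_j$, where $P_j$ is the polygon of $rjH-(rH+\Gamma)$. A nonzero section of $rjH$ that vanishes on $G$ has an exponent in $e+P_j$, because $e$ is a vertex. So the monomials $\chi^p$, $p\in B_j$, are linearly independent on $G$. Filtering by divisibility by $G'$, we see that the sections
\[
g^{m-j}\chi^p\in H^0(-rmK_X),\qquad0\le j\le m,\quad p\in B_j,
\]
are linearly independent. Under the last hypothesis of the proposition, the same argument applies to $\ini_vg$, so their initial forms are independent too.

Up to $O(1)$ points, $B_j$ consists of $d_i=a_i+\ip e{u_i}$ rows of lattice points along the $i$-th edge of $rjP$, for each $i$. Since $\sum d_i\ell_i=G\cdot H=5r$, we have $|B_j|=5r^2j+O(1)$. Our sections therefore form a basis up to $O(m)$ elements, which do not affect the limit. The barycenter of $B_j$ is $rjb+O(1)$, where
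\[
5r\,b=\sum_id_i\ell_im_i=\frac r4\rho-\frac{H^2}2e .
\]
Here we used the divergence theorem in the form $\sum\ip e{u_i}\ell_im_i=-\operatorname{area}(P)\,e$. Since $|B_j|$ grows linearly, the average of $j/m$ tends to $\frac23$. Using $10-2H^2=\frac4r$, we get
\[
-30\beta_0(v)\ge30\Big\langle\frac e{3r}+\frac{2b}3,\,v\Big\rangle=\ip\rho v+\frac4{r^2}v(g),
\]
with equality in the stated case. Finally, $2n\beta_c=30\beta_0+(n-15)\cdot2\beta_{1/2}$.
\end{proof}

\subsection{The first chamber}

Take $v=(1,0)$ in \eqref{main}. Then $v(g)=-1$ and $-v(f)\le2A_X(v)=\frac2r$. So K-semistability of $(X,cD)$ requires
\begin{equation}\label{lower}
n\ge17,\ 21,\ 26,\ 30,\ 41\quad\text{in models I, II, III, IV, V respectively.}
\end{equation}

\begin{corollary}\label{git}
If $0<c<\frac1{17}$, then $\cM^K(c)\simeq\cM^{\mathrm{GIT}}$.
\end{corollary}

\begin{proof}
By \eqref{lower}, $\cM^K(c)$ lies in the open substack of $\cM$ where $X\simeq\Sigma$, which is $\cM^{\mathrm{GIT}}$. As $\Aut\Sigma$ is finite, Lemma \ref{wall} shows that there is no wall below $\frac1{17}$. Each $(\Sigma,cD)$ is K-stable for small $c$, so it belongs to $\cM^K(c)$ for all $c<\frac1{17}$.
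\end{proof}

\section{The walls}\label{sec:walls}

\subsection{Restrictions on the walls}\label{sec:list}

Let $(X,D)\in\cM^K(c)$ have a $\Gm$-action $\sigma$. Then $X$ is singular. The action lifts to the minimal resolution and descends to $Z$, where it preserves $\Gamma$ and $\Delta$. After a change of coordinates, $\sigma$ lies in the torus of $Z$, and $f$ and $g$ may be taken homogeneous. So \eqref{main} is an equality at $\pm v_\sigma$, and both sides vanish there.

\smallskip
\noindent\emph{Case 1: $X$ is Gorenstein of type $A_1$, $A_2$, $A_3$ or $A_4$.}
For $A_1$ and $A_2$, the action fixes three points of the curve with ray $(1,0)$. For $A_3$ and $A_4$, it preserves the ideal $(x+ay^j,xy)$ of $\Delta$ at the node, where $a\ne0$ and $j=1,2$. So, up to sign, $v_\sigma=(1,0),(1,0),(1,1),(2,1)$ respectively. Each of these is a $(-2)$-curve on the minimal resolution, and $v_\sigma(g)=-1$. The integer $k=-v_\sigma(f)$ is at most $2A_X(v_\sigma)=2$, and \eqref{main} gives $(n-15)k=4,12,24,40$. Hence $k\in\{1,2\}$ and
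\begin{equation}\label{case1}
n\in\{17,19\},\quad\{21,27\},\quad\{27,39\},\quad\{35,55\}\quad\text{respectively.}
\end{equation}

\smallskip
\noindent\emph{Case 2: all other surfaces.}
The types $2A_1$ and $A_1+A_2$ are the toric surfaces given by model I with $g=\chi^e$, where $e=(-1,1)$ and $e=(-1,2)$. We use these presentations, conjugate $\sigma$ into the torus, and put $w=\rho+4e$, $N=n-15$. In models III, IV and V we take $g=f$ and put $w=\rho$, $N=n-14$. In each case \eqref{main} reads $2n\beta_c(v)\le-\ip wv-Nv(f)$ for all $v$. Thus K-semistability implies
\begin{equation}\label{Q}
Q:=-w/N\in\Newt(f).
\end{equation}
Since $f$ is homogeneous, $\Newt(f)$ is a point or a segment. It lies in the following polygon $\Pi$ of possible exponents.
\[
\begin{array}{c|c|l}
&w&\text{vertices of }\Pi\\ \hline
2A_1&(4,0)&(-2,2),\ (0,-2),\ (2,-2),\ (2,0),\ (0,2)\\
A_1+A_2&(4,4)&(-2,4),\ (0,-2),\ (2,-2),\ (2,0)\\
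\mathrm{III}&(12,0)&(-1,\pm2),\ (2,\pm2)\\
\mathrm{IV}&(16,-8)&(-1,3),\ (-1,-2),\ (4,-2)\\
\mathrm{V}&(27,15)&(-1,-1),\ (0,-1),\ (6,2),\ (-1,2)
\end{array}
\]
The open ray $\RR_{<0}\,w$ contains a lattice point of $\Pi$ only for $2A_1$ and III, and that point is $(-1,0)$. We first deal with the actions that do not produce walls.

\begin{lemma}\label{neutral}
If $\beta_{1/2}(v_\sigma)=0$, then $\sigma$ is conjugate to $\sigma^{-1}$ in $\Aut(X,D)$. In particular, it has weight zero on every line bundle on $\cM^K(c)$.
\end{lemma}

\begin{proof}
Here $v_\sigma(f)=0$, so we are in Case 2 and $\Newt(f)$ lies on a line through the origin. By \eqref{Q}, one of its endpoints lies on $\RR_{<0}\,w$. So $X$ is of type $2A_1$ or III, with $f\in\CC[x^{\pm1}]$ and $v_\sigma=\pm(0,1)$. The involution $y\mapsto x/y$, respectively $y\mapsto1/y$, preserves $(X,D)$ and inverts $\sigma$.
\end{proof}

Now suppose that $v_\sigma(f)\ne0$ in Case 2. If $Q$ is a lattice point, then $Q=(-1,0)$, and $n=19$ for $2A_1$ or $n=26$ for III. Otherwise $\Newt(f)=[p,q]$, with $p$ strictly above and $q$ strictly below the line $\RR w$. For such a segment, \eqref{Q} is equivalent to
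\begin{equation}\label{det}
\det(p,q)>0,\qquad N=\frac{\det(w,p-q)}{\det(p,q)}.
\end{equation}

Consider the first four polygons. Since $Q_1<0$, some endpoint has negative first coordinate. If both do, we are in III or IV with $p_1=q_1=-1$, and $n=26$ or $30$. If only one does, we may assume that it is $p$. This is automatic in the first two polygons, and in III and IV a symmetry of $(Z,\Gamma)$ exchanges the two sides of $\RR w$. Then $p$ is one of the points in Table \ref{values}, so $p_2\ge-p_1>0$. Now $\det(p,q)>0$ gives $0\le q_1<-q_2\le2$. Thus $q$ is $(0,-1)$, $(0,-2)$ or $(1,-2)$, and the last occurs only if $p_2=-p_1$. Formula \eqref{det} gives the entries of the table.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$p$&$(-1,1)$&$(-1,2)$&$(-1,3)$&$(-2,2)$&$(-2,4)$\\ \hline
$2A_1$&$23,21,27$&$27,23$&&$21,19,23$&\\
$A_1+A_2$&$27,23,35$&$31,25$&$35,27$&&$29,23$\\
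III&$38,32,50$&$50,38$&&&\\
IV&$38,34,46$&$54,42$&$70,50$&&\\ \hline
\end{tabular}
\medskip
\caption{Values of $n$ for $q=(0,-1),(0,-2),(1,-2)$, in this order}\label{values}
\end{table}

In model V we have $Q_2<0$, so one endpoint is $(-1,-1)$ or $(0,-1)$. Both points lie below $\RR w$, so this endpoint is $q$. Then \eqref{det} leaves the following values of $n$.
\begin{equation}\label{caseV}
\begin{array}{c|cccccc}
p&(-1,0)&(-1,1)&(-1,2)&(0,1)&(0,2)&(1,2)\\ \hline
q=(-1,-1)&41&41&41&53&47&65\\
q=(0,-1)&56&83&110&&&
\end{array}
\end{equation}
The values found in this subsection are exactly those of Theorem \ref{B}. By Lemma \ref{wall}, there are no other walls.

\subsection{Existence of the walls}

\begin{prop}\label{exist}
Each value in Theorem \ref{B} is a wall. For $n=17,26,30$, there is a K-semistable pair in model \textup{I, III, IV} respectively, with $\Delta$ reduced.
\end{prop}

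\begin{proof}
For each $n$ we give a pair and an action $\sigma$ with $v_\sigma(f)\ne0$ and, by \eqref{main}, $\beta_c(v_\sigma)=0$. By Lemmas \ref{cone} and \ref{wall}, it then suffices to find a valuation with $\beta_c\ge0$ in each open half-plane.

\smallskip
\noindent\emph{(a) The values $17,26,30$.}
In model I, III or IV, take $g=x^{-1}h(y)$ with $\Delta$ reduced, $f=g^{2/r}$ and $v_\sigma=(1,0)$. The group $\mathrm{GL}_2$ acts on $Z$, commuting with $\sigma$ and transitively on $\Gamma\simeq\PP^1_z$. So any given half-plane consists of monomial valuations in suitable coordinates. For these, \eqref{main} is an equality and reads
\[
2n\beta_c(v)=\rho_1\big(\ip{-\rho/\rho_1}v-v(g)\big).
\]
The point $-\rho/\rho_1$ is the midpoint of the left edge of the polygon of $rH+\Gamma$. Since $\Delta$ is reduced, $\Newt(g)$ contains all interior lattice points of this edge, and hence the midpoint. So $\beta_c(v)\ge0$.

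\smallskip
In the remaining cases $f=\chi^p+\chi^q$ and $v_\sigma\perp p-q$. Two half-planes consist of monomial valuations. Each of the others contains the closure of a $\sigma$-orbit in the torus, which has multiplicity at most one in $D$. Let $F\not\subset\Gamma$ be any irreducible curve on $Z$, of multiplicity $d$ in $D$. Its transform on $X$ has anticanonical degree at least $H\cdot F$, so Lemma \ref{degree} gives $2n\beta_c(F)\ge(2-d)n+15d-50/(H\cdot F)$. Therefore
\begin{equation}\label{test}
\beta_c(F)\ge0\quad\text{if $d\le2$ and $H\cdot F\ge2$,\quad or if $d\le1$ and $n\ge35$.}
\end{equation}

\smallskip
\noindent\emph{(b) The entries of Table \ref{values}.}
For an orbit closure $F$, the degree $H\cdot F$ is the width of $P$ with respect to $v_\sigma$. It is at least $2$, because $(0,\pm1)\in P$ and $p_1\ne q_1$. So \eqref{test} applies.

Let $v$ be monomial. If $r=1$, then \eqref{main} is an equality, and $\beta_c(v)\ge0$ by \eqref{Q}. If $r=2$, then $g=\chi^p$ defines the same $\Delta$ as $f$, and with this choice \eqref{main} is an equality. Writing $Q=\alpha p+(1-\alpha)q$, we obtain
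\[
2n\beta_c(v)=(N\alpha-1)\ip pv+N(1-\alpha)\ip qv-(N-1)v(f).
\]
The first coordinate of $Q$ shows that $N\alpha\ge\rho_1>1$. Hence $\beta_c(v)\ge0$.

\smallskip
\noindent\emph{(c) The entries of \eqref{caseV}, and the values $39,55$.}
Take $g=f$. For $39$ and $55$, use model II with $q=(0,-1)$ and with $p=(-1,0)$ and $p=(-1,1)$ respectively. In all these cases $n\ge39$, so \eqref{test} applies to the orbit closures. It also applies to the two components of $H$. The one with ray $(0,-1)$ has $d=2-p_2\le2$ and $H$-degree $r+1$. The one with ray $(-1,r)$ has $d\le2-q_1+rq_2\le1$. These two rays pair with $p-q$ with opposite signs, so one lies in each monomial half-plane.

\smallskip
Together, (a), (b) and (c) cover all the values, including those in \eqref{case1}.
\end{proof}

\section{Divisorial contractions and flips}\label{sec:div}

\subsection{The three divisors}

Since there are no local-to-global obstructions, the pairs with $X$ singular form a divisor in $\cM$. At its generic points, $X$ has a single singularity, of type $A_1$ or $\frac14(1,1)$. Its components $\cE_1,\cE_2,\cE_3$ are therefore the closures of the families I, III, IV with $\Delta$ reduced. On each, the general curve $D$ is smooth. It is trigonal on $\cE_2$ and a plane quintic on $\cE_3$, so $\cE_2\neq\cE_3$. By \eqref{lower} and Proposition \ref{exist},
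\begin{equation}\label{appear}
\cE_1,\ \cE_2,\ \cE_3\ \text{ meet }\cM^K(c)\text{ exactly when }n\ge17,\ 26,\ 30\text{ respectively.}
\end{equation}
Let $E_i=E_i(c)$ be the image of $\cE_i\cap\cM^K(c)$ in $\MK(c)$.

The versal $\QQ$-Gorenstein deformation of $\frac1{4k}(1,2k-1)$ is
\begin{equation}\label{versal}
\Big\{z_1z_2=z_3^{2k}+\sum_{i<k}t_iz_3^{2i}\Big\}\Big/\pm1,
\end{equation}
and a fibre is non-Gorenstein exactly when $t_0=0$. As $X$ has at most one non-Gorenstein point, $\cE_2$ and $\cE_3$ are smooth and disjoint. Model V lies in $\cE_2$: the surface $\FF_2$ deforms to $\FF_0$, and $\Gamma$ and $G$ extend because their line bundles have no $H^1$. Thus $\cE_3$ consists exactly of the pairs of model IV.

\subsection{Laza's VGIT}

\begin{prop}\label{laza}
For $\frac14<c<\frac12$, the divisor $E_3(c)$ is the GIT quotient in Theorem \ref{B}\textup{(4)}.
\end{prop}

\begin{proof}
For a quintic $C=\{F=0\}$ and a line $L=\{l=0\}\not\subset C$, the pair of model IV is $X=\{ls=F\}\subset\PP(1,1,1,4)$ with $D=\{s=0\}$. This construction can be reversed. The kernel of $\Sym^2H^0(-K_X)\to H^0(-2K_X)$ cuts out the Veronese surface $\PP^2$, in which $D$ embeds as $C$. The line $L$ is cut out by the $\varphi\in H^0(-K_X)$ such that $\varphi\cdot H^0(-2K_X)$ lies in the image of $\Sym^3H^0(-K_X)$. These linear conditions have constant rank, so they work in families over reduced bases. Hence $\cE_3\simeq[\{(C,L):L\not\subset C\}/\mathrm{PGL}_3]$.

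Any two parabolic subgroups share a maximal torus. So in the Hilbert--Mumford criterion, and in degenerating to a closed orbit, it suffices to use one-parameter subgroups that preserve $L$. In suitable coordinates these are the vectors $v\in\ZZ^2$, with $l=x$ and $f=F(x,y,1)/xy^2$. The Hilbert--Mumford weight for $\mathcal O(1,t)$ is a positive multiple of $\ip{Q_t}v-v(f)$, where
\[
Q_t=\tfrac{5+t}3(1,1)-t(1,0)-(1,2)=\tfrac{t-1}3(-2,1).
\]
For $t=\frac{n+10}{n-14}=\frac{25-20c}{1+28c}$ we have $Q_t=-\rho/(n-14)$. The weight is then a positive multiple of the right side of \eqref{main} with $g=f$. So K-semistability implies GIT semistability. Also, since $t>1$, the vector $(1,0)$ destabilizes every $(C,L)$ with $L\subset C$.

Let $(C,L)$ be K-semistable. It degenerates to a closed semistable orbit along some $v$ of weight zero. The limit has $L\not\subset C$, so it lies in $\cE_3$. By the equality case of \eqref{main}, the resulting test configuration has Futaki invariant zero. So the limit is K-semistable by Theorem \ref{general}(2). Thus the K-semistable locus is open and saturated in the GIT semistable locus, and $E_3(c)$ is open in the irreducible GIT quotient. Being nonempty and proper, it is the whole quotient.
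\end{proof}

\subsection{Proof of Theorem \ref{B}}

Corollary \ref{smooth} and Section \ref{sec:walls} give the assertions preceding (1).

\smallskip
\noindent\emph{Behavior in codimension one.}
The locus where $(X,\frac12D)$ is klt is big in $\cM$, since it contains all smooth or nodal curves on $\Sigma$ and the generic point of each $\cE_i$. For $c$ not a wall, let $U(c)\subset\MK(c)$ be the corresponding big open set. By interpolation, its pairs are K-stable for all $c'\in[c,\frac12)$, so $U(c)$ is also open in $\MK(c')$.

At a wall $c$, both $\phi^+$ and $\phi^-$ are therefore isomorphisms over $U(c-\varepsilon)$. This set is big in $\MK(c-\varepsilon)$, and hence in $\MK(c)$. By \eqref{appear}, it is also big in $\MK(c+\varepsilon)$ unless $n=17,26,30$. In those cases $\phi^+$ contracts exactly one divisor, namely $E_1,E_2,E_3$. By \eqref{cm}, $\Hodge$ descends in every chamber, and it is $\phi^+$-ample and $\phi^-$-antiample.

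\smallskip
\noindent\emph{Flips.}
Let $n\ne17,26,30$ be a wall. If $\phi^\pm$ were an isomorphism, then $\lambda_{c\pm\varepsilon}$ would be a pullback from $\MK(c)$ on a big open substack of the smooth stack $\cM^K(c)$, and hence everywhere. But it has nonzero weight at the action given by Lemma \ref{wall}. So both $\phi^\pm$ are nontrivial small contractions, and they form a flip with respect to $\Hodge$.

\smallskip
\noindent\emph{Divisorial contractions.}
We must show that $\phi^-$ is an isomorphism for $n=17,26,30$. By normality, it suffices to show that it is finite. For $n=17$ this holds because $\PP^{15}/\mathfrak S_5$ has Picard number one. For the other two we use descent: a $\QQ$-line bundle on $\cM^K(c)$ descends to $\MK(c)$ if every one-parameter subgroup of every stabilizer has weight zero on it \cite[Theorem 10.3]{Alp13}.

Let $n=26$ and $i=2$, or $n=30$ and $i=3$. By Section \ref{sec:list}, actions not covered by Lemma \ref{neutral} occur only on pairs in $\cE_i$ with $f=x^{-1}h(y)$. Up to an action covered by that lemma, they are powers of the action $\sigma_0$ given by $(1,0)$. The weights of $\sigma_0$ on $\Hodge$ and $\mathcal O(\cE_i)$ do not depend on $h$, which varies in a connected family. The second weight is nonzero: $\sigma_0$ acts on the $\frac14(1,1)$ point as on a cone, so the parameter $t_0$ in \eqref{versal} has nonzero weight. Hence $\Hodge+a\cE_i$ descends to $\MK(c)$ for some $a\in\QQ$. Its pullback by $\phi^-$ is $\Hodge$, which is $\phi^-$-antiample. So $\phi^-$ is finite.

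\smallskip
\noindent\emph{Picard number.}
Let $c=\frac12-\varepsilon$. The complement of $\bigcup\cE_i$ in $\cM^K(c)$ is big in $\cM^{\mathrm{GIT}}$. It has only constant units, and a finitely generated Picard group of rank one. So the Picard group of $\cM^K(c)$ is finitely generated of rank four. By Lemmas \ref{wall} and \ref{neutral}, every $\QQ$-line bundle descends to $\MK(c)$. This proves (1).

\smallskip
\noindent\emph{The exceptional divisors.}
Call a smooth curve of genus six \emph{non-special} if it has finitely many $g^2_6$. These curves are the smooth quadric sections of Gorenstein quintic del Pezzo surfaces. The surface is determined by the curve, and it is smooth exactly when there are five $g^2_6$ \cite{AH81,AK11}. This gives (2). A general point of $E_2$ is a general trigonal curve on its scroll $\FF_0$, together with a ruling $\Gamma$ from a fixed pencil. A general point of $E_3$ is a general plane quintic together with a line. With Proposition \ref{laza}, this gives (3) and (4).\qed

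\section{Relation to moduli of K3 surfaces}\label{sec:k3}

\subsection{The period map}

If $(X,\frac12D)$ is klt, the double cover defined by $2K_X+D\sim0$ is a K3 surface with du Val singularities. Its period lies in the $15$-dimensional arithmetic quotient $\cF$ of \cite{AK11}. The boundary $\cF^*\setminus\cF$ has dimension one, and the automorphic $\QQ$-line bundle $\Lambda$ is ample on $\cF^*$. In a family, the canonical class of the cover is the pullback of $K+\frac12D$. So the period morphism $U(c)\to\cF$ pulls $\Lambda$ back to $\Hodge$.

\begin{theorem}\label{ak} \textup{(Artebani--Kond\=o \cite{AK11})}
The period map identifies the moduli space of non-special curves with the complement of three prime divisors in $\cF$. Their general points are the periods of the double covers of $\Sigma$ branched along a one-nodal curve, of $\FF_0$ branched along a trigonal curve and a ruling, and of $\PP^2$ branched along a quintic and a line.
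\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}\textup{(2)}]
Let $c>\frac14$ lie in a chamber. The complement of the non-special locus in $\MK(c)$ contains three prime divisors: the divisor of nodal curves on $\Sigma$, $E_2$ and $E_3$. In models III and IV, the double cover of $X$ is birational to that of $Z$ branched along $G+\Gamma$. So these three divisors dominate the three divisors of Theorem \ref{ak}. Hence $\MK(c)\dashrightarrow\cF^*$ is an isomorphism in codimension one.

Suppose that $c>\frac{19}{44}$. This is the last chamber, so letting $n\to\infty$ in \eqref{cm} shows that $\Hodge$ is nef. Take a common resolution $\mu\colon W\to\MK(c)$, $\nu\colon W\to\cF^*$. The class $\mu^*\Hodge-\nu^*\Lambda$ is represented by a divisor $B$ that is exceptional for both maps. Since $B$ is $\nu$-nef and $-B$ is $\mu$-nef, the negativity lemma gives $B=0$. As $\Lambda$ is ample, $\nu$ contracts every fibre of $\mu$, and so it factors through $\MK(c)$. The resulting birational morphism pulls $\Lambda$ back to $\Hodge$, so it is the ample model.

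Suppose instead that $\frac14<c<\frac{19}{44}$. The next wall is a flip, so $\Hodge$ is negative on some curve in $\MK(c)$. It is therefore not a pullback of $\Lambda$, and the period map is not a morphism. At a wall in $(\frac14,\frac{19}{44}]$, the same conclusion follows by composing with $\phi^-$.
\end{proof}

\subsection{Further discussion}

The walls $n=56,83,110$ come from the surfaces of model V with a point of type $\frac1{12}(1,5)$, $\frac1{16}(1,7)$, $\frac1{20}(1,9)$. In \cite[\S5.3]{Zha22} these surfaces are excluded through the claim that, on the first of them, every member of $|-2K_X|$ passes through that point. But $|-2K_X|$ is free, and smooth members avoiding the point appear already in \cite[\S4.3]{Gol18}. The wall $n=65$ comes from the segment $[(1,2),(-1,-1)]$, a curve not considered in \cite[\S5.2]{Zha22}. The following example confirms directly that $\frac{11}{28}$ is not the last wall.

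\begin{example}\label{ex}
Let $X=\{x_0x_3=x_1^7+x_2^3\}\subset\PP(1,3,7,20)$. Then $-K_X=\mathcal O(10)$ and $K_X^2=5$. The only singular point is $(0:0:0:1)$, of type $\frac1{20}(3,7)=\frac1{20}(1,9)$. The curve $D=\{x_3=x_0^{20}\}\in|-2K_X|$ is smooth and avoids it. So $(X,D)$ is $\QQ$-Gorenstein smoothable and $(X,\frac12D)$ is klt. The ratio $\beta_{1/2}/A_X$ is then bounded below by a positive constant, and $S_X/A_X$ is bounded above. Hence $(X,cD)$ is K-stable for $c$ close to $\frac12$.

Let $v$ be the valuation at the singular point with weights $(\frac3{20},\frac7{20})$ on $(x_1,x_2)$. Then $A_X(v)=\frac12$ and $v(D)=0$. The anticanonical section $x_0^{10}$ vanishes to order $\frac{21}2$ along $v$. Concavity of $\vol^{1/2}$ gives $S_X(v)\ge\frac13\cdot\frac{21}2=\frac72$, so $\beta_c(v)<0$ for $c<\frac37$. Thus there is a wall in $[\frac37,\frac12)$, and $\frac37>\frac{11}{28}$.
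\end{example}

\end{document}
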